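\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Sharp size limit and unbounded extension of reservoir-free two-dimensional polariton condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine theoretically how large a polariton condensate at rest can be when it is fed only by ballistic polaritons. For a circular condensate with an unpumped interior, the limiting radius is exactly $\pi/2$ times the ballistic decay length, whatever the pump power and geometry. An explicit angular distribution of the injected flow reaches every smaller radius. With the parameters of the $0.03$~mm$^2$ condensate of Ballarini \emph{et al.}, the limiting area is $0.30$~mm$^2$. A sparse grid of injection lines removes the limit on the total area and sustains an exactly uniform, trap-free condensate on the whole plane. The uniform states are exact solutions of the interacting mean-field equations, and they are linearly stable under an explicit condition.
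\end{abstract}

\maketitle

Strong coupling between a cavity photon and a quantum-well exciton produces polaritons, light bosons that interact through their matter part and condense by stimulated scattering~\cite{Kasprzak,RMP}. Their lifetime is finite, so a condensate has to be replenished. The usual supply is a reservoir of excitons, which also shifts the condensate in energy, drives currents through it and dephases it. A long-standing aim is therefore a condensate that is large, homogeneous and separated from this reservoir.

Optical traps achieve the separation over tens of microns~\cite{Askitopoulos,Sun,Fabricante}, while recent studies of homogeneous two-dimensional (2D) gases work under the pump~\cite{Alnatah,Fontaine}. The largest reservoir-free 2D condensate at $k\simeq0$ that we know of is that of Ballarini \emph{et al.}~\cite{Ballarini}, whose coherence was measured in Ref.~\cite{Caputo}. There, fast polaritons leave a small spot and relax to the bottom of the dispersion over more than $0.03$~mm$^2$. The observation was reproduced by numerical integration of radial transport equations. Ballistic outflow~\cite{WCC} and the coupling of kinetic and Gross--Pitaevskii equations~\cite{Solnyshkov} have also been studied. To our knowledge, it has not been established how large such a condensate can be, or whether a decaying flow can keep it uniform and at rest.

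In this work we answer both questions within mean-field theory; no measurement or simulation is reported. We find the exact size limit for a circular condensate, the flow that attains it, and pump patterns that sustain an infinite one. Two ingredients come from other fields. The cosine beam profile that deposits a uniform dose in a uniformly absorbing disc is known in radiotherapy~\cite{Brahme,Bortfeld}, where the positivity of beam profiles has also been examined~\cite{Cormack}. Integrating factors that are holomorphic in the direction of propagation come from attenuated tomography~\cite{ABK,Natterer,Novikov}. Here the absorber is the condensate itself, so we need positivity criteria for variable absorption, for other shapes and for the infinite plane.

We describe the condensate by a field $\psi$ with density $n=|\psi|^2$. The fast polaritons, which we call the feed, have speed $v$ and a distribution $f(\bx,\theta)\ge0$ over positions and directions $\be=(\cos\theta,\sin\theta)$. Their density is $\rho=\int f\,d\theta$. With $K=-(\hbar/2m)\nabla^2$,
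\begin{gather}
i\partial_t\psi=\Big[K+V+gn+g_f\rho+\tfrac{i}{2}(W\rho-\gamma)\Big]\psi,\label{gpe}\\
\partial_tf+v\,\be\cdot\nabla f=-(\gamma_f+Wn)f+S.\label{kin}
\end{gather}
Here $V$ is a real potential, $W$ is the stimulated scattering coefficient, and $g\ge0$ and $g_f$ are interaction constants. The loss rates are $\gamma$ and $\gamma_f$, and the source $S(\bx,\theta)\ge0$ vanishes in unpumped regions. The ballistic decay length is $\ell=v/\gamma_f$.

This is the standard gain model~\cite{WC}, with the immobile reservoir replaced by the ballistic flow of Ref.~\cite{Ballarini}. That work resolved the flow in energy and took it to be radial. We resolve it in direction and take one energy, and later extend the upper bounds to many energies. Different rays are mutually incoherent. Their refraction is neglected because their kinetic energy, a few meV, far exceeds the interaction energies.

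In a steady state, the condensate current obeys $\nabla\cdot\mathbf j=(W\rho-\gamma)n$. A condensate at rest ($\mathbf j=0$, $n>0$) therefore clamps the feed density. In an unpumped region,
\begin{equation}
\be\cdot\nabla f=-\sigma f,\qquad \int f\,d\theta=\rho_0\equiv\frac{\gamma}{W},\label{clamp}
\end{equation}
where $\sigma(\bx)=[\gamma_f+Wn(\bx)]/v$. Every ray decays, yet their sum must be constant. A radial outflow cannot do this, because $r\rho$ decreases with $r$. In this model, the condensate around a single small spot must therefore carry a current.

Conversely, if Eq.~(\ref{clamp}) holds, gain cancels loss at every point and the shift $g_f\rho_0$ is uniform. Equation~(\ref{gpe}) then becomes the \emph{lossless} Gross--Pitaevskii equation.

Equation~(\ref{clamp}) can be solved for any density profile. Write $\bx=\xi\be+s\be_\perp$ with $\be_\perp=(-\sin\theta,\cos\theta)$. Extend $\sigma$ beyond the condensate to a compactly supported Lipschitz function, and define
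\begin{align}
\tau(\bx,\theta)&=\frac12\int\sgn(\xi')\,\sigma(\bx-\xi'\be)\,d\xi',\nonumber\\
\Phi(s,\theta)&=\frac1{2\pi}\,\mathrm{p.v.}\!\int\frac{\sigma(\bx')\,d^2x'}{s-\bx'\cdot\be_\perp}.\label{tauphi}
\end{align}
The following four results are proved in the Supplemental Material below.

\emph{Result 1 (exact feed).} Let $\psi_0$ be a stationary state of the lossless equation, with Lipschitz density, on a bounded convex domain $\Omega$. Then
\begin{equation}
f=\frac{\rho_0}{2\pi}\,e^{-\tau}\cos\Phi\label{feed}
\end{equation}
solves Eq.~(\ref{clamp}). If $|\Phi|\le\pi/2$ on all lines that cross $\Omega$, injecting this $f$ at the boundary makes $\psi_0$ an exact steady state of Eqs.~(\ref{gpe}) and (\ref{kin}). For uniform $n$, a non-negative feed exists on every such domain of diameter at most $\pi/\sigma$.

The remaining constraint is that intensities cannot be negative. It limits the size of the condensate for every feed, whether or not it has the form (\ref{feed}).

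\emph{Result 2 (size limit).} Let a stationary condensate be at rest throughout an unpumped disc of radius $R$. Then $R<2\ell$, whatever its profile. If $n$ is radially symmetric and Lipschitz, Eq.~(\ref{clamp}) has a non-negative solution, symmetric or not, if and only if
\begin{equation}
\int_0^s\frac{[\gamma_f+Wn(r)]\,r\,dr}{\sqrt{s^2-r^2}}\le\frac{\pi v}{2}\quad\text{for all }s\le R.\label{criterion}
\end{equation}
In particular, a circular condensate satisfies
\begin{equation}
R<R_c=\frac{\pi}{2}\,\ell,\label{Rc}
\end{equation}
and every radius below $R_c$ is attained.

The pump power does not enter $R_c$, because clamping caps the flux that can cross any circle inside the condensate. The interactions and the value of $W$ do not enter it either.

For a uniform state, which is exact with a reflecting (Neumann) boundary, Eq.~(\ref{criterion}) gives the trade-off between size and density,
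\begin{equation}
Wn\le\gamma_f\,(R_c/R-1).\label{trade}
\end{equation}
The required injection is
\begin{equation}
f_{\rm in}(\alpha)=\frac{\rho_0}{2\pi}\,e^{\sigma R\cos\alpha}\cos(\sigma R\sin\alpha),
\end{equation}
where $\alpha$ is measured from the inward normal. This is the profile of Ref.~\cite{Brahme}. It is a broad lobe that never exceeds $e^{\pi/2}\simeq4.8$ times the isotropic value. The nonuniform ground state of a hard-wall disc is covered by Eq.~(\ref{criterion}), and it can be sustained whenever its peak density satisfies Eq.~(\ref{trade}).

Reference~\cite{Ballarini} reports a lifetime of about $100$~ps and, in its first preprint version, a speed of $1.97~\mu$m/ps at $2.6$~meV. Taking $\gamma_f=\gamma$ gives $R_c\simeq310~\mu$m. The limiting area is $0.30$~mm$^2$, ten times the area quoted there. A radius of $250~\mu$m still allows $n\simeq0.24\rho_0$. At the same speed, a lifetime of $270$~ps~\cite{Alnatah} gives a limiting area of $2.2$~mm$^2$. Any further scattering out of the feed adds to $\gamma_f$ and lowers these estimates.

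The upper bounds survive if the feed has many components $j$, with parameters $v_j$, $\gamma_j$ and $W_j>0$. For independent components, a circular condensate obeys $R\le(\pi/2)\max_j(v_j/\gamma_j)$. Now allow any number-conserving scattering between energies and directions, such as the cascade of Ref.~\cite{Ballarini}. Allow also the local gain to differ from $\gamma$ by a fraction $\epsilon<1$, so that the condensate may flow. Then, for any profile,
\begin{equation}
R\le2\,\frac{1+\epsilon}{1-\epsilon}\,\max_j\frac{v_j}{W_j}\,\max_j\frac{W_j}{\gamma_j}.\label{robust}
\end{equation}

These bounds restrict the distance to the nearest source, but they leave the total area free. Consider sources that inject feed polaritons without creating a potential barrier. This idealizes spatially incoherent light tuned to the feed energy, which does not pump the exciton reservoir.

\emph{Result 3 (infinite condensate).} Let $V=0$ and fix any uniform density $n>0$. In each of the following two cases, there is a periodic source $S\ge0$ of period $d$ for which
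\begin{equation}
\psi=\sqrt n\,e^{-i(gn+g_f\rho_0)t}\label{uniform}
\end{equation}
is an exact solution on the whole plane.

(i) The source is confined to a square grid of arbitrarily thin lines, with $d\le\pi/(2\sigma)$.

(ii) The source is confined to any prescribed periodic open set that meets every half-line, and $\sigma d$ is below a positive constant that depends only on the shape of this set. The set can consist of separate islands of arbitrarily small area fraction, so that the unpumped region is itself infinite and connected.

In contrast, no source sustains the state (\ref{uniform}) if the unpumped region contains an infinite straight strip.

The condition in (ii) is the finite-horizon condition of the Lorentz gas~\cite{Sinai}. The last statement shows that an ordinary square array of small spots cannot give an exactly uniform state. The grid solution is explicit, Eq.~(\ref{line}). With the $100$~ps parameters above, lines $5~\mu$m wide and $200~\mu$m apart cover less than $5\%$ of the sample and sustain any density up to $0.5\rho_0$. The mean injection rate per unit area is $(\gamma_f+Wn)\rho_0$, so the area is proportional to the injected power. By comparison, the range of the feed from a single spot grows only logarithmically with power.

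We finally consider stability, since a reservoir blueshift can destabilize a uniform condensate~\cite{Bobrovska}. We include the usual energy relaxation by replacing $K$ with $(1-i\kappa)K$, $\kappa\ge0$, as in Ref.~\cite{Fabricante}. This leaves the uniform states unchanged. Let $K_1$ be the lowest nonzero eigenvalue of $K$ in a bounded domain with Neumann or periodic boundaries, and let $K_1=0$ on the plane.

\emph{Result 4 (stability).} At fixed injection, each of the uniform states above is linearly stable if
\begin{equation}
2g_f^2\,n\rho_0\le\kappa\,(\gamma_f+Wn)(K_1+2gn),\label{stab}
\end{equation}
in the sense that the quadratic energy (\ref{energy}) of a perturbation never increases. In a bounded domain, strict inequality implies that perturbations decay exponentially, up to a global phase. If $g=g_f=\kappa=0$, the states of Result 1 are linearly stable for every profile.

For $g_f=0$, condition (\ref{stab}) always holds. For $g>0$ and $\kappa\ge g_f^2\rho_0/(g\gamma_f)$, it holds at all sizes and densities, including on the infinite plane. In a disc, it holds for any $g_f$ and any $\kappa>0$ once $n$ is small enough, so stable states exist at every radius below $R_c$. The condition is only sufficient, and we have not established that it holds in a particular sample.

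In conclusion, a ballistic flow can cancel the loss of a polariton condensate exactly, point by point, with no exciton reservoir in the condensate region. For circular condensates this is possible up to the radius $\pi\ell/2$ and no further. For arbitrary profiles the optimal radius lies between $\pi\ell/2$ and $2\ell$, and its value remains open. Sparse directional injection sustains a uniform condensate of unlimited area. The constructions neglect disorder and competing condensation at intermediate energies. They also concern the mean field, and noise is still expected to limit phase coherence at large distances~\cite{Altman}. The infinite state provides a homogeneous, current-free background on which that limit could be studied.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

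\subsection*{Exact feed}

We first derive the holomorphy property of Refs.~\cite{ABK,Natterer,Novikov} in our notation. Identify $\bx$ with $z=x_1+ix_2$. For $|\zeta|<1$, set
\begin{equation}
h(z,\zeta)=\frac{\zeta}{\pi}\int\frac{\sigma(z-w)}{w-\zeta^2\bar w}\,d^2w .
\end{equation}
Since $|w-\zeta^2\bar w|\ge(1-|\zeta|^2)|w|$, the function $h$ is holomorphic in $\zeta$, and $h(z,0)=0$. Put $\zeta=\lambda e^{i\theta}$, $w=(\xi'+is')e^{i\theta}$ and $\delta=(1-\lambda^2)/(1+\lambda^2)$. Then
\begin{equation}
h=\frac{\lambda}{\pi(1+\lambda^2)}\int d\xi'\int ds'\,\frac{\sigma(\bx-\xi'\be-s'\be_\perp)}{\delta\,\xi'+is'} .
\end{equation}
As $\lambda\to1$, the Plemelj formula replaces $1/(\delta\,\xi'+is')$ by $\pi\sgn(\xi')$ times a Dirac mass at $s'=0$, minus $i\,\mathrm{p.v.}(1/s')$. The convergence is uniform because $\sigma$ is Lipschitz and compactly supported. Hence $h\to\tau-i\Phi$ uniformly in $\theta$. The mean value theorem for $e^{-h}$ gives
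\begin{equation}
\frac1{2\pi}\int_0^{2\pi}e^{-\tau+i\Phi}\,d\theta=e^{-h(z,0)}=1 .
\end{equation}
The real part shows that the feed (\ref{feed}) has density $\rho_0$. It solves the transport equation because $\be\cdot\nabla\tau=\sigma$ and $\be\cdot\nabla\Phi=0$. It is non-negative if $|\Phi|\le\pi/2$. Inserting $\rho=\rho_0$ in Eq.~(\ref{gpe}) shows that $\psi_0$ is a steady state, with its frequency shifted by $g_f\rho_0$.

Now let $\sigma$ be constant in $\Omega$. Let $s_0(\theta)$ be the midpoint of the range of $s=\bx\cdot\be_\perp$ over $\Omega$. This function is Lipschitz, and it has zero mean because $s_0(\theta+\pi)=-s_0(\theta)$. Its Schwarz integral provides a holomorphic function $H$, continuous on the closed unit disc, with $H(0)=0$ and $\im H(e^{i\theta})=-s_0(\theta)$. Since $\bar ze^{i\theta}=\xi-is$,
\begin{equation}
f=\frac{\rho_0}{2\pi}\re\exp\big\{-\sigma[\bar ze^{i\theta}-H(e^{i\theta})]\big\}
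=\frac{\rho_0}{2\pi}\,e^{-\sigma(\xi-\re H)}\cos[\sigma(s-s_0)]\label{shape}
\end{equation}
solves the transport equation. Its density is $\rho_0$, again by the mean value theorem. It is non-negative when $\sigma\,\mathrm{diam}\,\Omega\le\pi$, because $|s-s_0|\le\frac12\mathrm{diam}\,\Omega$. This proves Result 1.

\subsection*{Size limit}

\emph{Arbitrary profiles.} The feed current $\mathbf J=v\int\be f\,d\theta$ satisfies $|\mathbf J|\le v\rho_0$ and $-\nabla\cdot\mathbf J=(\gamma_f+Wn)\rho_0>\gamma_f\rho_0$. Integration over the disc gives $\pi R^2\gamma_f<2\pi Rv$, that is, $R<2\ell$.

With several components, number-conserving scattering drops out of the equation for the total current. Since $(1-\epsilon)\gamma\le\sum_jW_j\rho_j\le(1+\epsilon)\gamma$,
\begin{equation}
|\mathbf J|\le\sum_jv_j\rho_j\le(1+\epsilon)\gamma\max_j\frac{v_j}{W_j},\qquad
-\nabla\cdot\mathbf J\ge\sum_j\gamma_j\rho_j\ge(1-\epsilon)\gamma\min_j\frac{\gamma_j}{W_j}.
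\end{equation}
The same integration gives Eq.~(\ref{robust}).

\emph{Radial profiles: sufficiency.} Extend $\sigma$ radially. For $s>0$, the integral $\mathrm{p.v.}\int_0^{2\pi}d\varphi/(s-r\sin\varphi)$ equals $2\pi/\sqrt{s^2-r^2}$ if $r<s$ and vanishes if $r>s$. Along each line, $\sigma$ is even in $\xi$. Therefore
\begin{equation}
\Phi(s)=\int_0^s\frac{\sigma(r)\,r\,dr}{\sqrt{s^2-r^2}}=\int_0^{\pi/2}\sigma(s\sin\varphi)\,s\sin\varphi\,d\varphi,\qquad
\tau=\tau_s(\xi)=\int_0^\xi\sigma\big(\sqrt{s^2+\xi'^2}\big)\,d\xi',
\end{equation}
with $\Phi$ odd in $s$ and $\tau_s$ odd in $\xi$. Condition (\ref{criterion}) says that $|\Phi|\le\pi/2$, so it makes the feed (\ref{feed}) non-negative.

\emph{Radial profiles: necessity.} Any feed in the disc is a superposition of directed lines. Each line carries the intensity $e^{-\tau_s(\xi)}$, with weights given by a non-negative measure. This includes collimated and focused beams. Let $\nu$ be the distribution of $|s|$ under this measure.

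For $R'<R$, integrate $\rho=\rho_0$ against $(R'^2-r^2)^{-1/2}$ over $r<R'$. With the half-chord $\beta=\sqrt{R'^2-s^2}$, the result is
\begin{equation}
2\pi\rho_0R'=\int_{[0,R')}G(R',s)\,\nu(ds),\qquad
G(R',s)=2\int_0^{\pi/2}\cosh\tau_s(\beta\sin\varphi)\,d\varphi .\label{volterra}
\end{equation}
Here $G\ge G(s,s)=\pi$, so $\nu$ is finite. Moreover $|\partial G/\partial R'|\le C$ for some constant $C$, because $\partial\beta/\partial R'=R'/\beta$ and $|\tau_s|\le\beta\max\sigma$.

The possibly signed solution (\ref{feed}) also satisfies Eq.~(\ref{volterra}), with $\nu_0(ds)=2\rho_0\cos\Phi(s)\,ds$. The difference $\Delta=\nu-\nu_0$ therefore obeys
\begin{equation}
\pi\,\Delta([0,R'))=-\int_0^{R'}dr\int_{[0,r)}\partial_rG(r,s)\,\Delta(ds).
\end{equation}
Thus $\Delta$ has a density, whose modulus at $r$ is at most $(C/\pi)\,|\Delta|([0,r))$. Gronwall's inequality gives $\Delta=0$. Since $\nu\ge0$, it follows that $\cos\Phi\ge0$ on $[0,R]$. The function $\Phi$ is continuous and $\Phi(0)=0$, so $\Phi\le\pi/2$ on $[0,R]$. This is Eq.~(\ref{criterion}).

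Because $\sigma>1/\ell$, we have $\Phi(R)>R/\ell$, which gives Eq.~(\ref{Rc}). Because $\Phi(s)\le s\max\sigma$, any $R<R_c$ is attained by a state whose peak density satisfies Eq.~(\ref{trade}). This proves Result 2.

\emph{Independent components.} Now $\sum_jW_j\rho_j=\gamma$, and each component has a radial attenuation $\sigma_j(r)\ge\sigma_0\equiv\min_j\gamma_j/v_j$. Integrate against $\cos(\sigma_0y)/y$ over $r<R'$, where $y=\sqrt{R'^2-r^2}=\sqrt{\beta^2-\xi^2}$. This expresses $2\pi\gamma\sin(\sigma_0R')/\sigma_0$ as a superposition, with non-negative weights, of the line integrals
\begin{equation}
I(\beta)=2\int_0^\beta\cosh\tau(\xi)\,\frac{\cos\sigma_0y}{y}\,d\xi .
\end{equation}
Lines that miss the disc $r<R'$ contribute zero.

For $\tau=\sigma_0\xi$, the mean value theorem for $\cosh(\sigma_0\beta e^{i\varphi})$ gives $I=\pi$. In general $\tau'\ge\sigma_0$, so $F(\xi)=\cosh\tau(\xi)/\cosh\sigma_0\xi$ is nondecreasing, with $F(0)=1$. Hence
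\begin{equation}
I(\beta)=\pi+\int_0^\beta F'(\xi_0)\left[\pi-2\int_0^{\xi_0}\cosh(\sigma_0\xi)\,\frac{\cos\sigma_0y}{y}\,d\xi\right]d\xi_0 .
\end{equation}
The bracket vanishes at $\beta=\xi_0$. It increases with $\beta$ for $\sigma_0\beta\le2$, because $\cos(x)/x$ decreases on $(0,2]$. So $I$ is positive and nondecreasing in this range. It follows that $\sin\sigma_0R'$ is nondecreasing for $R'<\min(R,2/\sigma_0)$, which forces $\sigma_0R\le\pi/2$.

\subsection*{Infinite condensate}

Here $\sigma$ is constant. We need $f\ge0$ with $\rho=\rho_0$ everywhere, such that $S=v(\be\cdot\nabla+\sigma)f$ is non-negative and has the prescribed support.

\emph{Square grid.} In the square cell of side $d$ centred at $z_c$, take
\begin{equation}
f=\frac{\rho_0}{2\pi}\re\exp[-\sigma(z-z_c)e^{-i\theta}] .
\end{equation}
This is Eq.~(\ref{shape}) for that cell. It has density $\rho_0$, and it is positive for $\sigma d\le\pi/2$. The source is concentrated on the cell edges, where $f$ jumps.

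Consider the point at height $y$ above the midpoint of a vertical edge, with $|y|\le d/2$. Put $p=\frac12\sigma d\cos\theta$, $q=\frac12\sigma d\sin\theta$ and $\eta=\sigma y\cos\theta$. The source per unit length is
\begin{equation}
v\cos\theta\,(f_{\rm right}-f_{\rm left})=\frac{v\rho_0}{\pi}\,e^{-\sigma y\sin\theta}\cos\theta\,\big[\sinh p\cos q\cos\eta-\cosh p\sin q\sin\eta\big].\label{line}
\end{equation}
Since $|\eta|\le|p|$ and $p$ has the sign of $\cos\theta$, this is non-negative if $\tan|q|\tan|p|\le\tanh|p|$. For $p\ne0$ and $p^2+q^2\le\pi^2/16$, that inequality follows from
\begin{equation}
\tan|q|\le1-\frac{\pi^2}{16}+q^2\le1-p^2\le\cos^2p\le\frac{\tanh|p|}{\tan|p|}.
\end{equation}
The first step holds because $\tan x-x^2$ increases on $[0,\pi/4]$. The last step is equivalent to $\tanh x\ge\frac12\sin2x$, which follows by integrating $\cosh^{-2}x\ge1-x^2\ge\cos2x$ on the same interval.

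Horizontal edges follow by symmetry. To obtain lines of finite width, convolve $f$ and $S$ in space with a narrow, smooth, non-negative function of unit integral. This preserves the transport equation, positivity and $\rho=\rho_0$, and proves (i).

\emph{Islands.} Measure lengths in units of $d$, so that $\sigma$ stands for $\sigma d$. Let $\chi\ge0$ be a smooth periodic function that is positive exactly on the prescribed set. Every half-line meets this set. By compactness of the space of positions in a cell and directions, there are $T,c_*>0$ such that $\int_0^T\chi(\bx-l\be)\,dl\ge c_*$ for all $\bx$ and $\theta$. Hence
\begin{equation}
w_\theta(\bx)=\int_0^\infty\exp\Big[-\int_0^l\chi(\bx-l'\be)\,dl'\Big]dl
\end{equation}
converges exponentially and satisfies $\be\cdot\nabla w_\theta=1-\chi w_\theta$. Spatial derivatives bring only powers of $l$ into the integrand, so they are bounded uniformly in $\theta$. Set $\xi_\theta=(w_\theta-w_{\theta+\pi})/2$. Then $\xi_{\theta+\pi}=-\xi_\theta$, and
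\begin{equation}
(\be\cdot\nabla+\sigma)e^{-\sigma\xi_\theta}=\tfrac12\sigma\chi\,(w_\theta+w_{\theta+\pi})\,e^{-\sigma\xi_\theta}\ge0 .
\end{equation}
If $B\ge0$ is constant along $\be$, the beam $Be^{-\sigma\xi_\theta}$ therefore has a non-negative source confined to the prescribed set. Two opposite beams, each with weight $B/2$, have total density $BC_\theta$, where $C_\theta=\cosh\sigma\xi_\theta$.

Let $\|\cdot\|_A$ be the sum of the moduli of the Fourier coefficients. This norm is submultiplicative, and the bounds on second derivatives give $L=\sup_\theta\|\xi_\theta\|_A<\infty$. Assume that $\cosh\sigma L<3/2$, which is the smallness condition in (ii). Then
\begin{equation}
\|C_\theta-1\|_A\le\varepsilon\equiv\cosh\sigma L-1<\tfrac12 .
\end{equation}

Let $c(\bx)=\sum_{\bk\ne0}c_\bk e^{i\bk\cdot\bx}$ be real and periodic, with $\|c\|_A<\infty$. For each $\bk\neq0$, choose a direction $\theta_\bk$ perpendicular to $\bk$. Launch a pair of opposite beams along it with
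\begin{equation}
B_\bk=|c_\bk|+\re(c_\bk e^{i\bk\cdot\bx})\ge0 .
\end{equation}
Add the background $e^{-\sigma\xi_\theta}/2\pi$ in all directions. Its density $\bar C\ge1$ is the angular mean of $C_\theta$. The total density is
\begin{equation}
\rho=1+\|c\|_A+c+Q[c],\qquad Q[c]=\bar C-1+\sum_{\bk\ne0}B_\bk\,(C_{\theta_\bk}-1).
\end{equation}
Since $\|B_\bk-B'_\bk\|_A\le2|c_\bk-c'_\bk|$, we have $\|Q[c]-Q[c']\|_A\le2\varepsilon\|c-c'\|_A$. The map that sends $c$ to minus the zero-mean part of $Q[c]$ is therefore a contraction. At its fixed point $\rho$ is constant, and $\rho\ge\bar C\ge1$. Multiplying $f$ and $S$ by $\rho_0/\rho$ completes the construction.

For an example with separate islands, start from open discs of radius $0.4$ at the points of $\mathbb Z^2$ and of radius $0.2$ at the cell centres. Every line meets one of them. Lines of irrational slope are dense in the cell. For rational directions other than the axes, the rows of $\mathbb Z^2$ are at most $1/\sqrt2<0.8$ apart. Lines parallel to an axis that miss the large discs pass within $0.1$ of a cell centre.

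Now replace each disc by the six spokes that join its centre to the vertices of a circumscribed regular hexagon. A line that meets the disc also meets this star, because the star is connected and its convex hull contains the disc. The spoke lengths are below $0.462$ and $0.231$, so the stars are disjoint. Thickening them slightly gives islands of arbitrarily small area with a connected complement. Every half-line meets these islands, since in the periodic cell it is either closed or dense. This proves (ii).

\emph{Open strips.} Suppose that Eq.~(\ref{clamp}) holds, with constant $\sigma$, in a strip parallel to the $x_1$ axis. Average $f$ over translations along longer and longer intervals of this axis. The averages are non-negative measures with spatial density $\rho_0$, so a subsequence converges weakly. The limit $\bar f$ is independent of $x_1$ and satisfies $\sin\theta\,\partial_{x_2}\bar f=-\sigma\bar f$. It therefore gives no weight to $\sin\theta=0$, and
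\begin{equation}
\rho_0=\int e^{-\sigma x_2/\sin\theta}\,\mu(d\theta)
\end{equation}
for a nonzero measure $\mu\ge0$. The right-hand side is strictly convex in $x_2$, which is a contradiction. This completes the proof of Result 3.

\subsection*{Linear stability}

Let $f_0$ be the stationary feed and $\Gamma=\gamma_f+Wn$. Write $f=f_0(1+u)$, with $u=0$ on any inflow boundary, and let $\delta\rho=\int f_0u\,d\theta$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$ in space. The stationary and linearized forms of Eq.~(\ref{kin}) are
\begin{equation}
v\,\be\cdot\nabla f_0=-\Gamma f_0+S,\qquad f_0(\partial_t+v\,\be\cdot\nabla)u=-Wf_0\,\delta n-Su .
\end{equation}
Set $U=\iint f_0u^2\,d\theta\,d^2x$. Multiply the second equation by $2u$, integrate by parts and use the first. The outflow term and the term $-\iint Su^2$ are non-positive, so
\begin{equation}
\dot U\le-\iint\Gamma f_0u^2\,d\theta\,d^2x-2W\langle\delta n,\delta\rho\rangle .\label{U}
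\end{equation}
The Cauchy--Schwarz inequality gives $\|\delta\rho\|^2\le\rho_0U$.

If $g=g_f=\kappa=0$, Eq.~(\ref{gpe}) gives $\frac{d}{dt}\|\delta\psi\|^2=\frac W2\langle\delta n,\delta\rho\rangle$ for any profile. Then $\|\delta\psi\|^2+U/4$ never increases, which is the last statement of Result 4.

For a uniform state, multiply Eq.~(\ref{uniform}) by $1+a+ib$, with $a$ and $b$ real. Then $\delta n=2na$, and
\begin{equation}
\dot a=Kb-\kappa Ka+\tfrac12W\delta\rho,\qquad
\dot b=-(K+2gn)a-\kappa Kb-g_f\,\delta\rho .
\end{equation}
Let $M=K(K+2gn)^{-1}$, with $M=0$ on constants, and define
\begin{equation}
E=\|a\|^2+\langle b,Mb\rangle+\frac{U}{4n}.\label{energy}
\end{equation}
This vanishes only for a global change of phase. In $\dot E$, the terms $\pm2\langle a,Kb\rangle$ cancel. The terms $\pm W\langle a,\delta\rho\rangle$ also cancel, by Eq.~(\ref{U}). What remains is
\begin{equation}
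\dot E\le-2\kappa\langle a,Ka\rangle-2\kappa\langle b,KMb\rangle-2g_f\langle Mb,\delta\rho\rangle-\frac{\Gamma U}{4n}.
\end{equation}
Put $X=\|Mb\|$. Since $\langle b,KMb\rangle=\langle Mb,(K+2gn)Mb\rangle\ge(K_1+2gn)X^2$,
\begin{equation}
\dot E\le-2\kappa\langle a,Ka\rangle-\Big[2\kappa(K_1+2gn)X^2-2|g_f|\sqrt{\rho_0}\,X\sqrt U+\frac{\Gamma}{4n}U\Big].\label{Edot}
\end{equation}
The bracket is a non-negative quadratic form in $X$ and $\sqrt U$ precisely when Eq.~(\ref{stab}) holds. Hence $\dot E\le0$.

Finally, let the domain be bounded and the inequality (\ref{stab}) strict, which implies $\kappa>0$. Denote the spatial mean of $a$ by $\bar a$. Since $K_1>0$, Eq.~(\ref{Edot}) gives
\begin{equation}
\dot E\le-c_1\big(\|a-\bar a\|^2+\langle b,Mb\rangle+U\big)
\end{equation}
for some $c_1>0$. It remains to control $\bar a$.

Take a smooth function $\phi(\bx)$ of unit integral, supported in the interior, and set $Y=\langle\phi,\delta\rho\rangle$. The linearized transport equation gives
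\begin{equation}
\dot Y=\iint(v\,\be\cdot\nabla\phi-\Gamma\phi)f_0u\,d\theta\,d^2x-2\gamma n\langle\phi,a\rangle .
\end{equation}
The first term, $Y$ itself and $d\bar a/dt$ are each bounded by a constant times $\sqrt U$. Also $|\langle\phi,a\rangle-\bar a|\le\|\phi\|\,\|a-\bar a\|$. Therefore
\begin{equation}
\frac{d}{dt}(\bar aY)\le-\gamma n\,\bar a^2+c_2\big(U+\|a-\bar a\|^2\big)
\end{equation}
for some constant $c_2$. For small $\varepsilon'>0$, the quantity $E+\varepsilon'\bar aY$ lies between $E/2$ and $2E$, and its derivative is at most $-c_3E$ with $c_3>0$. So $E$ decays exponentially. The time derivative of the mean of $b$ is bounded by a constant times $\sqrt E$, so the global phase converges. This proves Result 4.

\end{document}
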